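\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FF}{\mathbb F}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\wt}{wt}

\title{The Bollob\'as inequality for subspaces and related problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the set-pair inequality of Bollob\'as holds in its full weighted form for subspaces over any field. If $A_i\cap B_j=\{0\}$ exactly when $i=j$, then $\sum_i\binom{\dim A_i+\dim B_i}{\dim A_i}^{-1}\le 1$. This removes the uniformity assumption from a theorem of Lov\'asz from 1977, and it implies a conjecture of F\"uredi from 1984 on pairs of sets with large cross intersections. The proof is an induction on the dimension of the ambient space which counts the minimal generators of an ideal in the exterior algebra. We also prove the corresponding inequality for hypersurfaces and flats, and answer a question of Alon, Jin and Sudakov by extending their inequality for Hamming balls to Lagrangian subspaces in characteristic two.
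\end{abstract}

\section{Introduction}

\subsection{Set-pair inequalities for subspaces}

The set-pair inequality, discovered by Bollob\'as~\cite{Bol} some sixty years ago, is one of the basic tools of extremal combinatorics. It says that if $A_1,\dots,A_m,B_1,\dots,B_m$ are finite sets with $|A_i|=a_i$ and $|B_i|=b_i$, and $A_i\cap B_j=\emptyset$ exactly when $i=j$, then
\begin{equation}\label{eq:main}
\sum_{i=1}^m\binom{a_i+b_i}{a_i}^{-1}\le 1 .
\end{equation}
Its uses range from saturated and critical hypergraphs to Helly-type theorems; see~\cite{BF,Tuz}.

In the \emph{uniform} case, where $a_i=a$ and $b_i=b$ for all $i$, the inequality reads $m\le\binom{a+b}{a}$. Lov\'asz~\cite{Lov} proved this case by exterior algebra, and showed that it remains true when sets are replaced by linear subspaces and size by dimension. Since then there have been two kinds of proofs. Counting arguments give the weights in \eqref{eq:main} but apply only to sets. Algebraic arguments apply to subspaces but give \eqref{eq:main} only under restrictions on the dimensions. The strongest result of the second kind known to us is due to Scott and Wilmer~\cite{SW}, who proved \eqref{eq:main} for real subspaces with $a_1\le\dots\le a_m$ and $b_1\ge\dots\ge b_m$.

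These algebraic arguments need $A_i$ to meet $B_j$ only for $i<j$. This is usually an advantage, but it also shows that they cannot give \eqref{eq:main} in general. Indeed, list all subsets $A_i$ of $[n]$ in order of decreasing size and let $B_i=[n]\setminus A_i$. Then $A_i$ meets $B_j$ for $i<j$, while the sum in \eqref{eq:main} is $n+1$. Our main result is that with the original two-sided hypothesis no restriction on the dimensions is needed.

\begin{theorem}\label{thm:main}
Let $A_1,\dots,A_m,B_1,\dots,B_m$ be subspaces of a vector space over any field, with finite dimensions $\dim A_i=a_i$ and $\dim B_i=b_i$. Suppose that $A_i\cap B_j=\{0\}$ if and only if $i=j$. Then \eqref{eq:main} holds. Equality is possible only if all the pairs $(a_i,b_i)$ are the same.
\end{theorem}

Coordinate subspaces give the theorem of Bollob\'as, and the uniform case is the theorem of Lov\'asz.

Subspaces are useful even for questions about sets, because they can be cut by a subspace in general position. In this way F\"uredi~\cite{Fur} proved a threshold version of the uniform inequality: if $|A_i|=a$, $|B_i|=b$, $|A_i\cap B_i|\le t$, and $|A_i\cap B_j|>t$ for $i\ne j$, then $m\le\binom{a+b-2t}{a-t}$. He conjectured that the corresponding weighted inequality holds for sets of arbitrary sizes. Related inequalities were obtained by Zhu~\cite{Zhu}, Talbot~\cite{Tal}, and Kang, Kim and Kim~\cite{KKK}. Heged\H{u}s~\cite{Heg} verified the conjecture when $|A_i|+|B_i|$ does not depend on $i$. We prove it in full.

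\begin{theorem}\label{thm:furedi}
Let $t\ge0$ and $m\ge2$. Suppose that finite sets $A_1,\dots,A_m,B_1,\dots,B_m$ satisfy $|A_i\cap B_i|\le t$ for all $i$, and $|A_i\cap B_j|>t$ for all $i\ne j$. Then
\[
\sum_{i=1}^m\binom{|A_i|+|B_i|-2t}{|A_i|-t}^{-1}\le 1 .
\]
The same holds for subspaces over any field, with dimension in place of size.
\end{theorem}

This is tight for every $t$: take all splits of an $(a+b-2t)$-set into parts of sizes $a-t$ and $b-t$, and add the same $t$ new elements to every part. F\"uredi also asked what happens when there is a gap between the two thresholds. Theorem~\ref{thm:gap} gives a weighted bound for this problem, which extends the bounds of Zhu~\cite{Zhu} and of Alon, Jin and Sudakov~\cite{AJS}.

\subsection{Helly-type problems and algebraic tools}

The starting point of this work is the theorem of Alon, Jin and Sudakov~\cite{AJS} that Hamming balls of radius $t$ have Helly number $2^{t+1}$. They deduce it from a weighted inequality, which they prove by a dimension argument. For $1\le s\le d$, call a set $I\subseteq[d]$ \emph{$s$-small} if $|I|<s/2$, or if $|I|=s/2$ and $d\in I$. Let $V_{d,s}$ be the number of $s$-small subsets of $[d]$. Their inequality says that if $x_i,y_i$ are strings over any alphabet, $\dist(x_i,y_i)=t+s_i$ with $s_i\ge1$, and $\dist(x_i,y_j)\le t$ for $i\ne j$, then $\sum_i V_{t+s_i,s_i}2^{-t-s_i}\le1$. The skew version of the resulting bound $m\le 2^{t+1}$ was recently proved by Gao and Zhao; see~\cite{Sel}.

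With the theorems of Lov\'asz and F\"uredi in mind, Alon, Jin and Sudakov asked whether their results, and the weighted inequality in particular, have a natural form for vector spaces. We show that they do, with exactly the same weights. A subspace of a $2n$-dimensional symplectic space is \emph{Lagrangian} if it has dimension $n$ and the form vanishes on it. The distance between two such subspaces is $\dist(A,B)=n-\dim(A\cap B)$.

\begin{theorem}\label{thm:lagrangian}
Let $A_1,\dots,A_m,B_1,\dots,B_m$ be Lagrangian subspaces of a symplectic space over a field of characteristic two. Suppose that $\dist(A_i,B_i)=t_i+s_i$, where $t_i\ge0$ and $s_i\ge1$, and that $\dist(A_i,B_j)\le t_i$ for all $j\ne i$. Then
\[
\sum_{i=1}^m\frac{V_{t_i+s_i,s_i}}{2^{t_i+s_i}}\le1 .
\]
\end{theorem}

Strings over any alphabet correspond to graphs of diagonal matrices, so this contains the inequality of~\cite{AJS}, and it allows the radii to vary. The statement is false over the complex numbers.

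Another Helly-type theorem proved by a dimension argument is that of Deza and Frankl~\cite{DF}: hypersurfaces of degree $a$ in $n$-dimensional projective space have Helly number at most $\binom{n+a}{n}$. Our method gives a weighted form of this as well, in which points are replaced by flats.

\begin{theorem}\label{thm:hyper}
Let $L_1,\dots,L_m$ be nonempty flats of codimensions $b_1,\dots,b_m$ in a projective space over an infinite field. Let $u_1,\dots,u_m$ be homogeneous polynomials of degrees $a_1,\dots,a_m$. If $u_j$ vanishes identically on $L_i$ exactly when $j\ne i$, then \eqref{eq:main} holds.
\end{theorem}

The proofs of Theorems~\ref{thm:main} and~\ref{thm:hyper} share one idea. The weight $\binom{a+b}{a}^{-1}$ of a pair is visible algebraically only when the ambient space has dimension $a+b$, and this dimension differs from pair to pair. We therefore lower the dimension one step at a time. When a pair fills the space, we forget the pair but remember that it contributed a minimal generator to a certain ideal. The main point is that the total weight of these generators can be carried down to the next dimension without loss. Generic projections in this context go back to Lov\'asz~\cite{Lov}, and the use of initial ideals and LYM-type inequalities in the exterior algebra is due to Scott and Wilmer~\cite{SW}. The new ingredients are the induction hypothesis and an averaging over ideals which interpolate between a projection and a link.

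Section~\ref{sec:general} contains the proof of Theorem~\ref{thm:main} and its consequences for sets. Lagrangian subspaces are treated in Section~\ref{sec:lagrangian}, and hypersurfaces in Section~\ref{sec:hyper}. We close with some open problems in Section~\ref{sec:concluding}.

\section{General subspaces}\label{sec:general}

Extending the field does not change the dimensions of subspaces or of their intersections, so in this section the field is infinite. Let $E$ be a vector space of dimension $n$ and let $\Lambda=\bigoplus_k\Lambda^k$ be its exterior algebra. We write products by juxtaposition. All ideals are graded, and hence two-sided. We write $G^k$ for the part of degree $k$ of an ideal $G$, with $G^k=0$ for $k<0$, and $EG^{k-1}$ for the span of the products of an element of $E$ and an element of $G^{k-1}$. Thus $G$ has $\dim G^k-\dim EG^{k-1}$ minimal generators of degree $k$. An element of $\Lambda$ is \emph{decomposable} if it is a scalar multiple of a product of vectors.

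\begin{definition}
A \emph{system} in $E$ is a list, possibly empty, of pairs $(u_i,v_i)\in\Lambda^{a_i}\times\Lambda^{b_i}$ such that each $u_iv_i$ is nonzero and decomposable, and $u_iv_j=0$ for all $i\ne j$. An ideal $G$ is \emph{compatible} with the system if
\[
u_i\in G\quad\text{and}\quad Gv_i\subseteq u_iv_i\Lambda\qquad\text{for all } i .
\]
\end{definition}

Note that $a_i+b_i\le n$ for every pair in a system. Let $m_k$ be the number of pairs with $a_i=k$.

\begin{claim}\label{cl:independent}
If $G$ is compatible with the system, then the $m_k$ elements $u_i$ of degree $k$ are linearly independent modulo $EG^{k-1}$.
\end{claim}

\begin{proof}
Suppose that $\sum_{j:\,a_j=k}c_ju_j\in EG^{k-1}$, and let $a_i=k$. The space $G^{k-1}v_i$ lies in $u_iv_i\Lambda$ and has smaller degree than $u_iv_i$, so it is zero. Multiplying the sum by $v_i$ therefore gives $c_iu_iv_i=0$, that is, $c_i=0$.
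\end{proof}

For a compatible ideal $G$, put
\[
f_k(G):=\dim G^k-\dim EG^{k-1}-m_k\ \ge\ 0 .
\]
This counts the minimal generators of degree $k$ which do not come from the system. We give each of them the weight of a pair of degrees $(k,n-k)$, and define
\[
\Phi(G):=\sum_i\binom{a_i+b_i}{a_i}^{-1}+\sum_{k=0}^n f_k(G)\binom nk^{-1}.
\]
The \emph{profiles} of $G$ are the pairs $(a_i,b_i)$, together with the pairs $(k,n-k)$ for which $f_k(G)>0$. We prove the following stronger form of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:ideal}
For every system and every compatible ideal $G$ we have $\Phi(G)\le1$. If $\Phi(G)=1$, then all the profiles of $G$ coincide.
\end{theorem}

To deduce Theorem~\ref{thm:main}, let $E$ be the span of all the subspaces, and let $u_i$ and $v_i$ be the products of bases of $A_i$ and $B_i$. Since $u_iv_j\ne0$ if and only if $A_i\cap B_j=\{0\}$, these pairs form a system. The ideal $G=\sum_ju_j\Lambda$ is compatible with it, as $Gv_i=u_iv_i\Lambda$. The sum in \eqref{eq:main} is at most $\Phi(G)$, and both assertions follow.

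\begin{proof}[Proof of Theorem~\ref{thm:ideal}]
We use induction on $n$. Suppose that some pair has $a_i+b_i=n$. Delete it from the system and keep $G$. The ideal is still compatible, and $f_{a_i}(G)$ increases by one. So neither $\Phi(G)$ nor the set of profiles changes. We may therefore assume that
\[
a_i+b_i<n\qquad\text{for all } i .
\]
If $n=0$, no pair is left and $\Phi(G)=\dim G\le1$, with $(0,0)$ the only possible profile. From now on, let $n\ge1$.

Each $u_iv_i$ is a nonzero multiple of the product of a basis of a proper subspace $W_i$ of $E$. As the field is infinite, we can choose a nonzero vector $e$ outside all the $W_i$. Write $E=E'\oplus\langle e\rangle$, and let $\Lambda'$ be the exterior algebra of $E'$, so that $\Lambda=\Lambda'\oplus e\Lambda'$. Let $x\mapsto x'$ be the projection onto $\Lambda'$. It is an algebra homomorphism, and $ex=ex'$ for all $x$. Since $eu_iv_i\ne0$, the decomposable element $u_i'v_i'$ is nonzero. Hence the pairs $(u_i',v_i')$ form a system in $E'$, with the same degrees.

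Consider the projection and the link of $G$,
\[
G_0:=\{x':x\in G\},\qquad G_1:=\{z\in\Lambda':ez\in G\}.
\]
Both are ideals of $\Lambda'$, and $G_0\subseteq G_1$ because $ex'=ex$.

\begin{claim}\label{cl:compatible}
Every ideal $H$ of $\Lambda'$ with $G_0\subseteq H\subseteq G_1$ is compatible with the projected system.
\end{claim}

\begin{proof}
Clearly $u_i'\in G_0$, so it suffices to show that $G_1v_i'\subseteq u_i'v_i'\Lambda'$. Let $z\in G_1$. As $ez\in G$, we have $ezv_i\in e\Lambda\cap u_iv_i\Lambda$. Take a basis of $E$ which contains $e$ and a basis of $W_i$. Both $e\Lambda$ and $u_iv_i\Lambda$ are spanned by monomials in this basis, so their intersection is $eu_iv_i\Lambda$. Thus $ezv_i=eu_iv_iy$ for some $y\in\Lambda$, that is, $e(zv_i'-u_i'v_i'y')=0$. Multiplication by $e$ is injective on $\Lambda'$, and so $zv_i'=u_i'v_i'y'$.
\end{proof}

For ideals of $\Lambda'$, the quantities $f_k$ and $\Phi$ will always refer to the projected system in $E'$. For $0\le k\le n-1$, let
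\[
p_k:=f_k(G_0),\qquad q_k:=\dim G_1^k-\dim\big(G_0^k+E'G_1^{k-1}\big),
\]
and put $p_n=q_{-1}=0$. All these numbers are nonnegative.

\begin{claim}\label{cl:upper}
$f_k(G)\le p_k+q_{k-1}$ for $0\le k\le n$.
\end{claim}

\begin{proof}
For any subspace $X\subseteq\Lambda^k$, the rank--nullity theorem gives
\[
\dim X=\dim\{x':x\in X\}+\dim\{z\in\Lambda':ez\in X\}.
\]
For $X=G^k$, the two spaces on the right are $G_0^k$ and $G_1^{k-1}$. For $X=EG^{k-1}$, the first is $E'G_0^{k-1}$. The second contains $G_0^{k-1}$, since $ex'=ex\in X$ for $x\in G^{k-1}$. It also contains $E'G_1^{k-2}$, since $ewz=-w(ez)\in X$ for $w\in E'$ and $z\in G_1^{k-2}$. Subtracting,
\[
\dim G^k-\dim EG^{k-1}\le\big(\dim G_0^k-\dim E'G_0^{k-1}\big)+q_{k-1}=m_k+p_k+q_{k-1}.\qedhere
\]
\end{proof}

We now interpolate between $G_0$ and $G_1$. For $0\le j\le n-1$, let
\[
H_j:=\bigoplus_{k<j}G_0^k\ \oplus\ \bigoplus_{k\ge j}G_1^k .
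\]
This is an ideal because $G_0\subseteq G_1$, and it is compatible by Claim~\ref{cl:compatible}.

\begin{claim}\label{cl:lower}
We have $f_k(H_j)=p_k$ for $k<j$, $\ f_j(H_j)\ge p_j+q_j$, and $f_k(H_j)\ge q_k$ for $k>j$.
\end{claim}

\begin{proof}
The first statement holds because $H_j$ agrees with $G_0$ in degrees below $j$. For the second,
\[
f_j(H_j)=\dim G_1^j-\dim E'G_0^{j-1}-m_j=p_j+\dim G_1^j-\dim G_0^j\ge p_j+q_j .
\]
Finally, let $k>j$. The elements $u_i'$ of degree $k$ lie in $G_0^k$. By Claim~\ref{cl:independent}, applied to $G_1$, they are independent modulo $E'G_1^{k-1}$. Hence $\dim(G_0^k+E'G_1^{k-1})\ge\dim E'G_1^{k-1}+m_k$, which says that $q_k\le f_k(G_1)=f_k(H_j)$.
\end{proof}

Write $\sigma:=\sum_i\binom{a_i+b_i}{a_i}^{-1}$. By the induction hypothesis and Claim~\ref{cl:lower}, for every $j$,
\begin{equation}\label{eq:hybrid}
1\ \ge\ \Phi(H_j)\ \ge\ \sigma+\sum_{k=0}^{j}p_k\binom{n-1}{k}^{-1}+\sum_{k=j}^{n-1}q_k\binom{n-1}{k}^{-1}.
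\end{equation}
Average this over the $n$ values of $j$. The term with $p_k$ occurs $n-k$ times, and the term with $q_k$ occurs $k+1$ times. Since
\[
\frac{n-k}{n}\binom{n-1}{k}^{-1}=\binom nk^{-1}\qquad\text{and}\qquad\frac{k+1}{n}\binom{n-1}{k}^{-1}=\binom n{k+1}^{-1},
\]
we obtain, using Claim~\ref{cl:upper},
\[
1\ \ge\ \sigma+\sum_{k=0}^n(p_k+q_{k-1})\binom nk^{-1}\ \ge\ \Phi(G).
\]
This proves the inequality.

Suppose now that $\Phi(G)=1$. Then equality holds in Claim~\ref{cl:upper} for every $k$, and throughout \eqref{eq:hybrid} for every $j$. By induction, each $H_j$ has only one profile. If all the $f_k(G)$ vanish, then every profile of $G$ is a profile of $H_0$, and we are done. If $f_0(G)>0$ or $f_n(G)>0$, then this term alone contributes $1$ to $\Phi(G)$, so there is no other profile.

In the remaining case, take any $k$ with $f_k(G)>0$, so that $1\le k\le n-1$. Comparing \eqref{eq:hybrid} for $j=k$ and $j=k-1$ gives $p_k\binom{n-1}{k}^{-1}=q_{k-1}\binom{n-1}{k-1}^{-1}$. As $p_k+q_{k-1}=f_k(G)>0$, both $p_k$ and $q_{k-1}$ are positive. By Claim~\ref{cl:lower}, the profile of $H_{n-1}$ is $(k,n-1-k)$ and the profile of $H_0$ is $(k-1,n-k)$. The first fact determines $k$. The two together show that the system is empty, since the degrees of any pair would be a profile of both ideals. Thus $(k,n-k)$ is the only profile of $G$.
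\end{proof}

\subsection{A set-pair result}

We now deduce F\"uredi's conjecture, in a form which allows a gap between the two thresholds. Taking $x=y=0$ below gives Theorem~\ref{thm:furedi} for subspaces, and coordinate subspaces then give it for sets.

\begin{theorem}\label{thm:gap}
Let $t,x,y\ge0$ be integers and let $m\ge2$. Let $A_i,B_i$, for $i\in[m]$, be subspaces over any field with $\dim A_i=t+a_i$ and $\dim B_i=t+b_i$. Suppose that $\dim(A_i\cap B_i)\le t$ for all $i$, and $\dim(A_i\cap B_j)>t+x+y$ for all $i\ne j$. Then
\[
\sum_{i=1}^m\binom{a_i+b_i}{a_i-x+y}^{-1}\sum_{z=0}^{\min(x,y)}\binom{a_i}{x-z}\binom{b_i}{y-z}\ \le\ 1 .
\]
\end{theorem}

For sets of uniform sizes, the case $xy=0$ is the bound of Zhu~\cite{Zhu}, and keeping only the term $z=0$ gives the bound in~\cite[Section 3.1]{AJS}. The proof combines Theorem~\ref{thm:main} with F\"uredi's general position argument~\cite{Fur} and the exchange of elements used in~\cite{Zhu,AJS}.

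\begin{proof}
The hypotheses imply that $a_i,b_i>x+y$. Suppose that $t\ge1$. As the field is infinite, some hyperplane contains none of the nonzero subspaces among the $A_i$, $B_i$ and $A_i\cap B_j$. Intersecting with it lowers the dimension of each of these by one, and so replaces $t$ by $t-1$. We may thus assume that $t=0$.

Choose bases $X_i$ of $A_i$ and $Y_i$ of $B_i$. Their union is linearly independent. For every $T\subseteq X_i\cup Y_i$ with $|T|=a_i-x+y$ and $|T\cap Y_i|\le y$, let $A_{i,T}$ be the span of $T$ and let $B_{i,T}$ be the span of $(X_i\cup Y_i)\setminus T$. If $|T\cap Y_i|=y-z$, then $|X_i\setminus T|=x-z$. So the number of such sets $T$ is the inner sum in the statement.

Clearly $A_{i,T}\cap B_{i,T}=\{0\}$. If $T'\ne T$ is another such set for the same $i$, then $T\not\subseteq T'$, so $A_{i,T}\cap B_{i,T'}\ne\{0\}$. If $i\ne j$, then $A_{i,T}$ contains a subspace of $A_i$ of codimension at most $x$, and $B_{j,T'}$ contains a subspace of $B_j$ of codimension at most $y$. Hence
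\[
\dim(A_{i,T}\cap B_{j,T'})\ge\dim(A_i\cap B_j)-x-y>0 .
\]
The result follows by applying Theorem~\ref{thm:main} to all the pairs $(A_{i,T},B_{i,T})$.
\end{proof}

\section{Lagrangian subspaces}\label{sec:lagrangian}

In this section we prove Theorem~\ref{thm:lagrangian}. The argument follows the scheme of~\cite[Section 2]{AJS}, including the way ties are broken by a largest coordinate. It is carried out in the exterior algebra in characteristic two, which is commutative. This algebra is familiar from the algorithms of Koutis~\cite{Kou} and Williams~\cite{Wil}. Hamming distance was viewed as the rank of a difference of matrices by G\"o\"os, Harms, Imbach and Sokolov~\cite{GHIS}.

\begin{proof}[Proof of Theorem~\ref{thm:lagrangian}]
We may assume that the field $\FF$ is algebraically closed and that the space is $\FF^n\oplus\FF^n$ with the standard form. The graph $\{(x,Mx):x\in\FF^n\}$ of a matrix $M$ is Lagrangian if and only if $M$ is symmetric. The distance between the graphs of $M$ and $N$ is $\rank(M+N)$. Put $d_i:=t_i+s_i$.

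Call an element $\gamma$ of the symplectic group \emph{good for $i$} if $\gamma A_i$ and $\gamma B_i$ are the graphs of matrices $M_i$ and $N_i$, and the leading principal minors of $M_i+N_i$ of orders $1,\dots,d_i$ are nonzero. This is a Zariski open condition. It is satisfied by some $\gamma$: the group is transitive on pairs of Lagrangian subspaces at a given distance, so we can arrange that $N_i=0$ and $M_i=\diag(1,\dots,1,0,\dots,0)$. Since the symplectic group is an irreducible variety, some $\gamma$ is good for all $i$. Fix it. Symmetric Gaussian elimination then gives
\begin{equation}\label{eq:cholesky}
M_i+N_i=\sum_{k=1}^{d_i}\lambda_{i,k}\lambda_{i,k}^{\mathsf T},
\end{equation}
where the first nonzero entry of $\lambda_{i,k}\in\FF^n$ is in position $k$.

Let $R:=\FF[e_1,\dots,e_n]/(e_1^2,\dots,e_n^2)$, with basis $e_I=\prod_{k\in I}e_k$ for $I\subseteq[n]$. Every linear form in $R$ has square zero. For a symmetric matrix $M$, let
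\[
g(M):=\sum_{I\subseteq[n]}\det(M_{I,I})\,e_I ,
\]
where $M_{I,J}$ is the submatrix with rows $I$ and columns $J$, and the empty determinant is $1$.

\begin{claim}\label{cl:hom}
$g(M+N)=g(M)g(N)$ for all symmetric matrices $M$ and $N$.
\end{claim}

\begin{proof}
In characteristic two, the expansion of the determinant of a sum reads
\[
\det\big((M+N)_{K,K}\big)=\sum_{I,J\subseteq K,\ |I|=|J|}\det(M_{I,J})\det(N_{K\setminus I,K\setminus J}).
\]
By symmetry, the terms $(I,J)$ and $(J,I)$ are equal, so they cancel when $I\ne J$. What remains is the coefficient of $e_K$ in $g(M)g(N)$.
\end{proof}

Fix $0<\varepsilon<2^{-n-1}$, and let $\wt(I):=\sum_{k\in I}(1-\varepsilon2^k)$. Distinct sets have distinct weights. For $y\in R$, let $\deg y$ be the largest weight of a set $I$ such that $e_I$ occurs in $y$, with $\deg0=-\infty$. Then $\deg(yz)\le\deg y+\deg z$ and $\deg g(M)\le\rank M$.

\begin{claim}\label{cl:space}
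For every $i$ there is a subspace $Y_i\subseteq R$ of dimension $V_{d_i,s_i}2^{n-d_i}$ such that every nonzero $y\in Y_i$ satisfies $\deg\big(g(M_i+N_i)y\big)>\deg y+t_i$.
\end{claim}

\begin{proof}
We drop the index $i$. By \eqref{eq:cholesky} and Claim~\ref{cl:hom}, $g(M+N)=\prod_{k=1}^d(1+\ell_k)$, where $\ell_k$ is the linear form whose coefficients are the squares of the entries of $\lambda_k$. The term of largest weight in $1+\ell_k$ is a nonzero multiple of $e_k$. For $I\subseteq[d]$ and $J\subseteq[n]\setminus[d]$, put
\[
y_{I,J}:=e_J\prod_{k\in I}(1+\ell_k).
\]
Then $\deg y_{I,J}=\wt(I)+\wt(J)$. These degrees are distinct, so the $y_{I,J}$ are linearly independent, and the degree of a linear combination of them is the largest degree of a term in it. Moreover $g(M+N)y_{I,J}=y_{[d]\setminus I,J}$, because $(1+\ell_k)^2=1$.

Let $Y$ be spanned by the $y_{I,J}$ for which $I$ is $s$-small. It has the required dimension, and it remains to check that for such $I$ the quantity
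\[
\wt([d]\setminus I)-\wt(I)=d-2|I|+\varepsilon\Big(\sum_{k\in I}2^k-\sum_{k\in[d]\setminus I}2^k\Big)
\]
exceeds $t$. If $|I|<s/2$, then $d-2|I|\ge t+1$ and the last term is greater than $-1$. If $|I|=s/2$ and $d\in I$, then $d-2|I|=t$ and the last term is positive.
\end{proof}

We finish by showing that the map $(y_1,\dots,y_m)\mapsto\sum_jg(N_j)y_j$ from $\bigoplus_jY_j$ to $R$ is injective. Suppose that a nonzero tuple is mapped to zero, and choose $i$ with $\deg y_i$ maximal. Multiplying by $g(M_i)$ gives
\[
g(M_i+N_i)y_i=\sum_{j\ne i}g(M_i+N_j)y_j .
\]
Since $\rank(M_i+N_j)\le t_i$ for $j\ne i$, the right side has degree at most $t_i+\deg y_i$. This contradicts Claim~\ref{cl:space}. Hence $\sum_iV_{d_i,s_i}2^{n-d_i}\le2^n$, which is the desired inequality.
\end{proof}

To recover Hamming distance, note that finitely many strings use finitely many symbols. Identify these with elements of $\FF$, and map a string $x$ to the graph of $\diag(x)$. This preserves distances.

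Among any two complementary subsets of the last $s$ elements of $[d]$, exactly one is $s$-small, so $V_{d,s}\ge2^{s-1}$. This gives a weighted Helly theorem, both for Hamming balls and for balls of Lagrangian subspaces in characteristic two: \emph{if balls of radii $t_1,\dots,t_m$ are such that none contains the intersection of the others, then $\sum_i2^{-t_i-1}\le1$}. Indeed, take $A_i$ to be the center of the $i$th ball, and $B_i$ to be a point lying in all the balls except the $i$th.

Theorem~\ref{thm:lagrangian} fails over $\mathbb C$. The Pl\"ucker embedding identifies the Lagrangian planes in $\mathbb C^4$ with the isotropic lines of a nondegenerate symmetric bilinear form on $\mathbb C^5$. Two planes meet nontrivially exactly when the corresponding lines are orthogonal. Let $\omega$ be a primitive cube root of unity, and let $C$ be the circulant matrix with first row $(0,1,\omega,\omega,1)$. Then $C$ is symmetric and $C\overline C=4I$, so both $C$ and $C^{-1}$ have zero diagonal. Hence a basis of $\mathbb C^5$ with Gram matrix $C$ and its dual basis consist of isotropic vectors. They give five pairs with $t_i=s_i=1$, whose total weight is $5/4$.

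\section{Hypersurfaces and flats}\label{sec:hyper}

We now adapt the method of Section~\ref{sec:general} to the polynomial ring. The two ideals $G_0\subseteq G_1$ become an infinite chain, and the uniformly chosen index $j$ becomes a random lattice path.

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
Let the projective space have dimension $n$, and let $S=\bigoplus_kS^k$ be its polynomial ring in $n+1$ variables. Call a homogeneous ideal $G$ \emph{compatible} if for every $i$ it contains $u_i$, and the restriction to $L_i$ of every element of $G$ is divisible by the restriction of $u_i$. The ideal generated by the $u_i$ is compatible. Let $m_k$ be the number of $i$ with $a_i=k$. If $G$ is compatible and $a_i=k$, then $G^{k-1}$ vanishes on $L_i$. As in Claim~\ref{cl:independent}, it follows that the $u_i$ of degree $k$ are independent modulo $S^1G^{k-1}$. So
\[
f_k(G):=\dim G^k-\dim S^1G^{k-1}-m_k\ge0 .
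\]
Writing $\sigma$ for the sum in \eqref{eq:main}, we prove by induction on $n$ that every compatible ideal satisfies
\begin{equation}\label{eq:poly}
\sigma+\sum_{k\ge0}f_k(G)\binom{n+k}{n}^{-1}\le1 .
\end{equation}

If $L_i$ is a point, that is, $b_i=n$, then deleting the pair $(u_i,L_i)$ does not change the left side. So assume that every $L_i$ has dimension at least one. For $n=0$ no pair is left, and \eqref{eq:poly} holds because $G$ is principal.

Let $n\ge1$. Choose a nonzero linear form $e$ whose restriction to each $L_i$ is nonzero and does not divide the restriction of $u_i$. This is possible because only finitely many proper subspaces of $S^1$ are excluded. Let $z\mapsto z'$ denote restriction to the hyperplane $e=0$, whose polynomial ring we call $T$. The flat $L_i'=L_i\cap\{e=0\}$ is nonempty and has codimension $b_i$ in the hyperplane, and the pairs $(u_i',L_i')$ satisfy the hypothesis of the theorem. For $r\ge0$, let
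\[
G_r:=\{z':z\in S,\ e^rz\in G\}.
\]
These ideals of $T$ form an increasing chain. If the restriction of $u_i$ to $L_i$ divides that of $e^rz$, then by unique factorization it divides that of $z$. So every $G_r$ is compatible with the restricted pairs, and so is every homogeneous ideal between $G_0$ and $\bigcup_rG_r$. Put
\[
q_{k,0}:=f_k(G_0),\qquad q_{k,r}:=\dim G_r^k-\dim\big(G_{r-1}^k+T^1G_r^{k-1}\big)\quad\text{for } r\ge1 .
\]

Filtering by powers of $e$, every subspace $X\subseteq S^k$ satisfies
\[
\dim X=\sum_{r=0}^k\dim\{z':z\in S^{k-r},\ e^rz\in X\}.
\]
For $X=G^k$, the $r$th space is $G_r^{k-r}$. For $X=S^1G^{k-1}$, it contains $T^1G_r^{k-r-1}$, and also $G_{r-1}^{k-r}$ when $r\ge1$. Therefore
\begin{equation}\label{eq:polyupper}
f_k(G)\le\sum_{r=0}^kq_{k-r,r}.
\end{equation}

Next, consider a lattice path from $(0,0)$ with steps $(1,0)$ and $(0,1)$ which reaches every column. Let $(k,\rho_k)$ be its last point in column $k$, and put $\rho_{-1}=0$. Then $H:=\bigoplus_kG_{\rho_k}^k$ is a compatible ideal of $T$, and
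\begin{equation}\label{eq:polylower}
f_k(H)=f_k(G_{\rho_{k-1}})+\sum_{r=\rho_{k-1}+1}^{\rho_k}\big(\dim G_r^k-\dim G_{r-1}^k\big)\ \ge\ \sum_{r=\rho_{k-1}}^{\rho_k}q_{k,r}.
\end{equation}
Here we used $f_k(G_r)\ge q_{k,r}$. For $r\ge1$ this holds because the $u_i'$ of degree $k$ lie in $G_{r-1}^k$ and are independent modulo $T^1G_r^{k-1}$. The last sum in \eqref{eq:polylower} runs over all the points of the path in column $k$.

Choose the path at random, moving from $(k,r)$ to $(k+1,r)$ with probability $\frac{n+k}{n+k+r+1}$ and to $(k,r+1)$ otherwise. All $\binom{k+r}{r}$ routes to $(k,r)$ are equally likely, and the probability of visiting this point is
\[
\binom{k+r}{r}\frac{n(n+1)\cdots(n+k-1)\cdot r!}{(n+1)(n+2)\cdots(n+k+r)}=\binom{n-1+k}{n-1}\binom{n+k+r}{n}^{-1}.
\]
This tends to zero as $r\to\infty$, so the path almost surely reaches every column. Apply the induction hypothesis to $H$, use \eqref{eq:polylower}, and take expectations. We get
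\[
1\ \ge\ \sigma+\sum_{k,r\ge0}q_{k,r}\binom{n+k+r}{n}^{-1},
\]
which together with \eqref{eq:polyupper} gives \eqref{eq:poly}.
\end{proof}

Lov\'asz~\cite{Lov} also proved a mixed form of the uniform inequality, for sets against subspaces. Theorem~\ref{thm:hyper} gives its weighted version. Let $A_i$ be a set of $a_i$ vectors and $B_i$ a subspace of dimension $b_i$, and suppose that $A_i\cap B_j=\emptyset$ exactly when $i=j$. Enlarge the field and the space so that the field is infinite and every $B_i$ is proper. Regard vectors as linear forms on the dual space, let $u_i$ be the product of the elements of $A_i$, and let $L_i$ be the flat on which $B_i$ vanishes. Then $u_j$ vanishes on $L_i$ if and only if $A_j$ meets $B_i$, and so \eqref{eq:main} holds.

\section{Concluding remarks and open problems}\label{sec:concluding}

By Theorem~\ref{thm:main}, an extremal family of subspaces consists of $\binom{a+b}{a}$ pairs of the same dimensions $(a,b)$. It need not come from sets: Schl\"afli's double six of lines in projective $3$-space is an example with $a=b=2$. It would be interesting to classify the extremal families. For instance, must all the subspaces in such a family lie in a common space of dimension $a+b$?

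Theorem~\ref{thm:ideal} does not require $u_i$ and $v_i$ to be decomposable, only their product, and this is used only in the choice of $e$ and in Claim~\ref{cl:compatible}. We do not know whether \eqref{eq:main} holds for all homogeneous elements $u_i,v_i$ of an exterior algebra such that $u_iv_j\ne0$ exactly when $i=j$.

Neither Theorem~\ref{thm:main} nor the skew theorem of Scott and Wilmer contains the other. A common generalization would assert \eqref{eq:main} when $A_i\cap B_j\ne\{0\}$ is required for all $i\ne j$ except those with $i>j$, $a_i\ge a_j$ and $b_i\le b_j$. Is this true?

Finally, consider the largest number of pairs of complex Lagrangian subspaces with $\dist(A_i,B_i)>t$ for all $i$, and $\dist(A_i,B_j)\le t$ for $i\ne j$. Direct sums of the example in Section~\ref{sec:lagrangian} show that it is at least $5^{(t+1)/2}$ for odd $t$, while F\"uredi's theorem bounds it by $\binom{2t+2}{t+1}$. We do not know its exponential growth rate.

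\end{document}
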